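# A short self-contained proof of the characterization of strong Steiner ω-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara, Gagna, Ozornova and Rovelli proved that the strong Steiner ω-categories are exactly the ω-categories freely generated by strongly loop-free polygraphs. Their proof rests on Steiner's equivalence theorem and Steiner's freeness theorem. We prove the full result directly from the definitions, using neither theorem. The main step is one induction on the number of composition operations allowed.

## 1. Introduction

We give a new proof of the following result. All terms are defined in Section 2.

**Theorem** (Ara–Gagna–Ozornova–Rovelli [1, §2.4]). *For a strict ω-category $C$, the following are equivalent.*

1. *$C$ is freely generated by a strongly loop-free polygraphic generating set.*
2. *$C$ is a strong Steiner ω-category, that is, it has a strongly loop-free atomic basis.*
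3. *$C\cong\nu K$ for some strong Steiner complex $K$.*

**Previous work.** The known proof has two parts.

The first is due to Steiner [10]. He establishes a standard form for composites (Proposition 4.2), a decomposition of the cells of $\nu K$ (Proposition 5.1), generation by atoms (Theorem 5.5), the isomorphism $\lambda\nu K\cong K$ (Theorem 5.6) and a recognition theorem for $\nu K$ (Theorem 5.7). These lead to (2)⇔(3) (Theorem 5.11) and to the freeness of $\nu K$ (Theorem 6.1).

The second part is [1, §2], which quotes those conclusions. It computes $\lambda$ on free ω-categories through colimits of complexes, using results of [3]. It then identifies the categorical and algebraic notions of support, and shows that three preorders coincide under atomicity.

The later accounts known to me, such as [2, §17.4], [6, §11.2] and [4], also rely on Steiner's theorems. Loubaton [7] gives another description of the cells of $\nu K$, with a decomposition algorithm. Forest [5] proves freeness for a larger class of pasting diagrams.

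**What is new.** The contribution is a shorter proof that replaces both parts. Let $f\colon C\to\nu K$ send a generating set bijectively onto the atoms. We show by induction on $r$ that $f$ restricts to a bijection

$$
\left\{\begin{array}{c}\text{composites of generators}\\ \text{using only }\#_0,\dots,\#_{r-1}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{cells of }\nu K\text{ that agree with a}\\ \text{sum of atoms in degrees}\ge r\end{array}\right\}.
$$

To my knowledge, this induction hypothesis has not been used before. It restricts neither the number nor the dimensions of the generators in a composite. When two layers of a composite must be commuted, it therefore already supplies a cell containing them side by side, and the commutation takes a few lines. The same induction gives injectivity and surjectivity. We need no separate standard form theorem, no separate generation theorem and no computation of $\lambda\nu K$.

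We then prove (1)⇒(2)⇒(3)⇒(1), keeping one order on the generators throughout. The comparison of supports and preorders reduces to two immediate inclusions and the observation (3.1) below. We do not use the adjunction $\lambda\dashv\nu$, colimits of complexes or uniqueness of bases.

**Borrowed ideas.** The conclusion that $f$ is an isomorphism is Steiner's recognition theorem, which we reprove. Observation (3.1), the padding in Step 2, the estimate in Step 4 and the identity $\eta e=\langle e\rangle$ adapt arguments from [10, Propositions 3.7, 4.2, 5.1 and 4.6] respectively. Cutting a cell into layers and permuting them is the classical strategy for pasting theorems [11, 10, 5]. Counting occurrences of generators is standard; compare [8]. Only definitions are imported from the literature.

## 2. Definitions

### ω-categories

As in [10], we identify a cell with its identities and write composites in diagrammatic order. An *ω-category* is thus a set $C$ that is, for each $n\ge0$, the set of morphisms of a category with source $d_n^-$, target $d_n^+$, composition $\#_n$ and set of identities $C_n$. We require $C_0\subseteq C_1\subseteq\cdots$ and $C=\bigcup_n C_n$. For $m<n$ and all signs $\alpha,\beta$, we also require

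$$
d_m^\alpha d_n^\beta x=d_m^\alpha x,\qquad d_n^\alpha(x\#_m y)=d_n^\alpha x\,\#_m\,d_n^\alpha y,
$$

$$
(x\#_n x')\#_m(y\#_n y')=(x\#_m y)\#_n(x'\#_m y')
$$

whenever the left sides are defined. The sub-ω-category $C_n$ is the $n$-truncation of $C$. A single cell counts as a composite. The axioms have two immediate consequences.

**(A)** If $x$ is a composite of cells $x_i$, then $d_n^\alpha x$ is a composite of some of the cells $d_n^\alpha x_i$.

**(B)** If $x,y\in C_n$ and $m\ge n$, then $x\#_m y$, when defined, equals both $x$ and $y$. We therefore always write composites of cells of $C_n$ using only $\#_0,\dots,\#_{n-1}$.

### Polygraphic generating sets

Let $E=\coprod_n E_n$ with $E_n\subseteq C_n$, and write $|e|=n$ for $e\in E_n$. We say that $E$ *generates* $C$ if, for every $n$, each cell of $C_n$ is a composite of elements of $E$ of degree at most $n$. This is called composition-generation in [1, 10].

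For $n\ge1$, let $C_{n-1}[E_n]$ be the pushout that attaches to $C_{n-1}$ one $n$-disk along the boundary of each $e\in E_n$. An ω-functor $C_{n-1}[E_n]\to D$ amounts to an ω-functor $g\colon C_{n-1}\to D$ together with cells $x_e\in D_n$ such that $d_{n-1}^\pm x_e=g(d_{n-1}^\pm e)$.

The set $E$ is a *polygraphic generating set*, and $C$ is *freely generated* by it, if $E_0=C_0$ and all the canonical maps $C_{n-1}[E_n]\to C_n$ are isomorphisms.

For $y\in C_p$, let $\operatorname{supp}_p(y)$ be the set of elements of $E_p$ that occur in some expression of $y$ as a composite of cells of $C_p$. A polygraphic generating set is *strongly loop-free* if it has a partial order such that, for all $e\in E$ and $p\le|e|$,

$$
a\le e\ \text{ for }a\in\operatorname{supp}_p(d_p^-e),\qquad
a\ge e\ \text{ for }a\in\operatorname{supp}_p(d_p^+e). \tag{2.1}
$$

Equivalently, as in [1], the preorder generated by these relations is antisymmetric.

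### Complexes and tables

Let $K$ be a nonnegatively graded chain complex of free abelian groups, with a graded basis $B$ and an augmentation $\varepsilon\colon K_0\to\mathbb Z$. Chains are ordered coefficientwise. In the language of [10], $K$ is an augmented directed complex with a basis.

The *support* $\operatorname{supp}c$ of a chain $c$ is the set of basis elements with nonzero coefficient. Write $\partial c=\partial^+c-\partial^-c$, where $\partial^+c$ and $\partial^-c$ are nonnegative and have disjoint supports.

A *table* is a family $t=(t_n^-,t_n^+)_{n\ge0}$ of chains $t_n^\pm\in K_n$, almost all zero, such that

$$
\partial t_{n+1}^-=\partial t_{n+1}^+=t_n^+-t_n^-.
$$

Its *augmentation* is $\varepsilon t_0^-=\varepsilon t_0^+$. Tables form an abelian group. The table $d_n^\alpha t$ agrees with $t$ below degree $n$, has both entries equal to $t_n^\alpha$ in degree $n$, and vanishes above degree $n$. The operators $d_n^\alpha$ are additive and preserve augmentation.

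The ω-category $\nu K$ consists of the tables with nonnegative entries and augmentation $1$. If $d_n^+s=d_n^-t$, the composite $s\#_n t$ has entries $(s_k^-,t_k^+)$ in degrees $k\le n$, and

$$
s\#_n t\ \text{ agrees with }\ s+t\ \text{ in degrees}>n. \tag{2.2}
$$

The *atom* $\langle b\rangle$ of $b\in B$ vanishes above degree $|b|$, has both entries equal to $b$ in degree $|b|$, and satisfies $\langle b\rangle_n^\pm=\partial^\pm\langle b\rangle_{n+1}^\pm$ for $n<|b|$. It is a table, by downward induction using $\partial\partial=0$.

The basis is *unital* if every atom has augmentation $1$, that is, lies in $\nu K$. It is *strongly loop-free* if it has a partial order such that, whenever $|b|>0$,

$$
a<b\ \text{ for }a\in\operatorname{supp}\partial^-b,\qquad
a>b\ \text{ for }a\in\operatorname{supp}\partial^+b. \tag{2.3}
$$

If both conditions hold, $K$ is a *strong Steiner complex*.

### Bases of ω-categories

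The abelian group $(\lambda C)_n$ has generators $[x]_n$ for $x\in C_n$, and relations $[x\#_m y]_n=[x]_n+[y]_n$ for $m<n$. These groups form an augmented complex $\lambda C$, with

$$
\partial[x]_{n+1}=[d_n^+x]_n-[d_n^-x]_n,\qquad \varepsilon[x]_0=1.
$$

If $x\in C_{n-1}$, then $x=x\#_{n-1}x$, so $[x]_n=0$. Hence:

**(C)** If $y$ is a composite of elements of $E$ of degree at most $n$, then $[y]_n$ is the sum of the $[e]_n$ over the occurrences of elements $e\in E_n$.

A *basis* of $C$ is a generating set $E$ such that $([e]_n)_{e\in E_n}$ is a basis of the group $(\lambda C)_n$ for every $n$. By (C), this family is then also a basis of the monoid generated by all the $[x]_n$, so the definition agrees with that of [1, 10]. We identify $E$ with the resulting basis of $\lambda C$.

The basis $E$ is *atomic* if $[d_p^-e]_p$ and $[d_p^+e]_p$ have disjoint supports for all $e\in E$ and $p<|e|$. It is *strongly loop-free* if it is so as a basis of $\lambda C$. In [1] this last term presupposes unitality, which follows from atomicity, as we shall see in the proof of (2)⇒(3).

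## 3. The induction

Let $K$ be a strong Steiner complex with basis $B$. Extend an order satisfying (2.3) to a total order. Then

$$
\text{for }n<|b|,\quad \operatorname{supp}\langle b\rangle_n^-\text{ lies strictly below }b\ \text{ and }\ \operatorname{supp}\langle b\rangle_n^+\text{ lies strictly above }b. \tag{3.1}
$$

Indeed, if $c\ge0$, each element of $\operatorname{supp}\partial^\pm c$ lies in $\operatorname{supp}\partial^\pm a$ for some $a\in\operatorname{supp}c$. So (3.1) follows from (2.3) by downward induction on $n$.

**Proposition.** *Let $E$ generate an ω-category $C$. Let $f\colon C\to\nu K$ be an ω-functor that maps each $E_n$ bijectively onto the set of atoms of degree $n$. For $r\ge0$, define:*

- *$F_r\subseteq C$, the set of composites of elements of $E$ formed using only the operations $\#_m$ with $m<r$;*
- *$T_r\subseteq\nu K$, the set of cells that agree in all degrees $\ge r$ with a finite, possibly empty, sum of atoms.*

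*Then $f$ maps $F_r$ bijectively onto $T_r$ for every $r$. In particular, $f$ is an isomorphism.*

**Proof.** The last assertion follows from the first, because the $F_r$ increase to $C$ and the $T_r$ increase to $\nu K$.

Identify $E$ with $B$, so that $fb=\langle b\rangle$. By (2.2), $f(F_r)\subseteq T_r$ for all $r$. A sum of $k$ atoms has augmentation $k$, so $T_0$ is the set of atoms. Since $F_0=E$, this settles the case $r=0$.

Assume that $f\colon F_r\to T_r$ is bijective. We abbreviate

$$
xy=x\#_r y,\qquad d^\pm=d_r^\pm,\qquad b^\pm=\langle b\rangle_r^\pm,
$$

and call $d^-x$ and $d^+x$ the *source* and *target* of $x$. For $u\in C_r$, let $\bar u\in K_r$ be the common value of the two entries of $fu$ in degree $r$. By (B), $C_r\subseteq F_r$, so $f$ is injective on $C_r$.

Call $b\in B$ *high* if $|b|>r$. By (3.1),

$$
\text{if }a\ge b\text{ are high, then }a^+\text{ and }b^-\text{ have disjoint supports.} \tag{3.2}
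$$

Each $t\in T_{r+1}$ agrees in degrees $>r$ with $\sum_{b\in M}\langle b\rangle$ for some finite multiset $M$ of high elements. This multiset is unique, because a nontrivial integer combination of atoms is nonzero in the top degree involved. Call $M$ the *content* of $t$. The table $t-\sum_{b\in M}\langle b\rangle$ vanishes above degree $r$, so it is fixed by $d^-$. Therefore

$$
t=d^-t+\sum_{b\in M}\bigl(\langle b\rangle-d^-\langle b\rangle\bigr),
\qquad\text{and in particular}\qquad
t_r^+=t_r^-+\sum_{b\in M}(b^+-b^-). \tag{3.3}
$$

Thus $t$ is determined by its source and its content.

The *content* of $x\in F_{r+1}$ is that of $fx$. By (2.2), it is the multiset of high generators in any expression of $x$ that uses only $\#_0,\dots,\#_r$.

**Step 1: restating the induction hypothesis.** *Let $u\in C_r$, and let $M$ be a finite multiset of high elements. At most one cell of $F_r$ has source $u$ and content $M$. Such a cell exists if and only if $\sum_{b\in M}b^-\le\bar u$. Its target $v$ then satisfies $\bar v=\bar u+\sum_{b\in M}(b^+-b^-)$.*

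Uniqueness and the formula for $\bar v$ follow from (3.3) and the injectivity of $f$ on $F_r$. If such a cell $x$ exists, take an expression of it using only $\#_m$ with $m<r$. By (2.2), $\bar u=(fx)_r^-$ is the sum of the nonnegative chains $b^-$ over all occurrences of generators in this expression. This gives the inequality.

Conversely, suppose that $w=\bar u-\sum_{b\in M}b^-\ge0$. Consider the table

$$
t=fu+\sum_{b\in M}\bigl(\langle b\rangle-d^-\langle b\rangle\bigr).
$$

It has augmentation $1$ and source $fu$. It agrees with $fu$ below degree $r$, and with $\sum_{b\in M}\langle b\rangle$ above degree $r$. Its entries in degree $r$ are $w+\sum_{b\in M}b^\pm$. Since $w$ is a sum of basis elements of degree $r$, we get $t\in T_r$. Hence $t=fx$ for some $x\in F_r$. This cell has content $M$, and it has source $u$ because $f$ is injective on $C_r$. This proves Step 1.

Call a cell of $F_r$ with content $\{b\}$ a *$b$-layer*. A *path with labels $(b_1,\dots,b_k)$* is a product $x_1\cdots x_k$ in which $x_i$ is a $b_i$-layer; for $k=0$ we mean a cell of $C_r$. Such a path lies in $F_{r+1}$ and has content $\{b_1,\dots,b_k\}$. By Step 1, applied to each layer in turn,

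$$
\text{a path is determined by its source and its sequence of labels.} \tag{3.4}
$$

**Step 2: cutting into layers.**

*(a) If $z\in F_r$ has content $\{b_1,\dots,b_k\}$, listed in any order, then $z$ is a path with labels $(b_1,\dots,b_k)$.*

*(b) Every cell of $F_{r+1}$ is a path.*

Both parts use the iterated interchange law, valid for $m<r$ whenever the left side is defined:

$$
(x_1\cdots x_k)\#_m(y_1\cdots y_k)=(x_1\#_m y_1)\cdots(x_k\#_m y_k). \tag{3.5}
$$

For (a), take an expression of $z$ using only $\#_m$ with $m<r$. If $k=0$, then $z\in C_r$. Otherwise, replace the occurrence of $b_j$ by the $k$-fold product

$$
(d^-b_j)\cdots(d^-b_j)\;b_j\;(d^+b_j)\cdots(d^+b_j),
$$

with $b_j$ in position $j$. Replace each remaining generator $c$, which lies in $C_r$, by the $k$-fold product $c\cdots c$. The value of the expression is unchanged. Applying (3.5) from the inside out gives $z=z_1\cdots z_k$. Here $z_j$ is a composite of one copy of $b_j$ and cells of $C_r$, using only $\#_m$ with $m<r$. So $z_j$ is a $b_j$-layer.

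For (b), consider the set of products of cells of $F_r$. It contains $E$ and is closed under $\#_r$. It is also closed under $\#_m$ for $m<r$: pad two products to the same length with identities, which lie in $C_r\subseteq F_r$, and apply (3.5). So this set contains $F_{r+1}$. Now apply (a) to each factor.

**Step 3: $f$ is injective on $F_{r+1}$.**

Let $xy$ be a path with source $u$ and labels $(a,b)$, where $a>b$. Step 1, applied to $x$ and to $y$, gives

$$
0\le\bar u-a^-,\qquad b^-\le(\bar u-a^-)+a^+.
$$

By (3.2), $b^-$ and $a^+$ have disjoint supports, so $b^-\le\bar u-a^-$. By Step 1 again, there is a cell $z\in F_r$ with source $u$ and content $\{a,b\}$. By Step 2(a), $z$ is a path with labels $(a,b)$, so $z=xy$ by (3.4). But Step 2(a) also writes $z$ as a path with labels $(b,a)$.

We can therefore exchange two adjacent labels that are out of order without changing the cell. Each exchange lowers the number of inversions. By Step 2(b), every cell of $F_{r+1}$ is thus a path with weakly increasing labels. By (3.4), it is determined by its source and its content. Its image under $f$ determines both, since $f$ is injective on $C_r$.

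**Step 4: $f$ maps $F_{r+1}$ onto $T_{r+1}$.**

Let $t\in T_{r+1}$ have content $b_1\le\dots\le b_k$. In degrees $\ge r$, the table $d^-t$ agrees with a sum of atoms of degree $r$. So $d^-t=fu$ for some $u\in F_r$. Replacing $u$ by $d^-u$, we may assume $u\in C_r$.

We build a path with source $u$ and labels $(b_1,\dots,b_k)$, one layer at a time. Suppose that the first $i-1$ layers have been built, ending at $v\in C_r$. By Step 1, the next layer exists if the chain $w=\bar v-b_i^-$ is nonnegative. Step 1 and (3.3) give two formulas for it:

$$
w\;=\;t_r^-+\sum_{j<i}b_j^+-\sum_{j\le i}b_j^-\;=\;t_r^++\sum_{j>i}b_j^--\sum_{j\ge i}b_j^+.
$$

A basis element with negative coefficient in $w$ would lie in $\operatorname{supp}b_j^-$ for some $j\le i$, and also in $\operatorname{supp}b_l^+$ for some $l\ge i$. Since $b_l\ge b_j$, this contradicts (3.2).

So the path exists. Its image under $f$ has the same source and content as $t$, and hence equals $t$ by (3.3). This completes the induction. ∎

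## 4. Proof of the Theorem

We need one standard fact about attaching cells (compare [3, Proposition 1.5]).

**Lemma.** *Let $n\ge1$ and $E_n\subseteq C_n$. If $E_0,\dots,E_{n-1}$ generate $C_{n-1}$, then their images and the attached cells generate $P=C_{n-1}[E_n]$.*

**Proof.** Let $S\subseteq P$ consist of the image of $C_{n-1}$ and the attached cells. It is closed under all the $d_m^\pm$. By (A), the composites of elements of $S$ form a sub-ω-category $Q$. The universal property of $P$ gives a section of the inclusion $Q\subseteq P$, so $Q=P$. This proves the generation condition for $P_m$ when $m\ge n$. If $m<n$, then by (A) each cell $x=d_m^-x$ of $P_m$ is a composite of cells coming from $C_m$, and the hypothesis applies to those. ∎

### (1)⇒(2)

Let $E$ be a polygraphic generating set with an order satisfying (2.1). By the Lemma and induction, $E$ generates $C$. By (C), the classes $[e]_n$ with $e\in E_n$ span $(\lambda C)_n$.

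They are also linearly independent. This is clear for $n=0$. For $n\ge1$, regard the free abelian group $G=\mathbb ZE_n$ as an $n$-category with $G_{n-1}=\{0\}$, in which $\#_m$ is addition for all $m<n$. Freeness gives an ω-functor $C_n\to G$ sending $C_{n-1}$ to $0$ and each $e\in E_n$ to $e$. It induces a homomorphism $(\lambda C)_n\to G$ with $[e]_n\mapsto e$. So $E$ is a basis.

By (C), $\operatorname{supp}[y]_p\subseteq\operatorname{supp}_p(y)$ for all $y\in C_p$. Let $e\in E$ and $p<|e|$. By (2.1), the support of $[d_p^-e]_p$ lies below $e$, and that of $[d_p^+e]_p$ lies above $e$. The inequalities are strict because the degrees differ. The two supports are therefore disjoint, so $E$ is atomic.

For $p=|e|-1$, disjointness gives $[d_p^\pm e]_p=\partial^\pm e$. Hence the same order satisfies (2.3), and the basis is strongly loop-free.

### (2)⇒(3)

Let $E$ be a strongly loop-free atomic basis, and put $K=\lambda C$. Define

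$$
\eta\colon C\to\nu K,\qquad(\eta x)_n^\pm=[d_n^\pm x]_n.
$$

The definition of $\lambda C$, the vanishing of $[\,\cdot\,]_n$ on $C_{n-1}$ and (C) show that $\eta x\in\nu K$ and that $\eta$ commutes with the $d_n^\pm$. It also preserves composites. Indeed, for $n>m$ we have $[d_n^\pm(x\#_m y)]_n=[d_n^\pm x]_n+[d_n^\pm y]_n$. For $n\le m$ we have $d_n^-(x\#_m y)=d_n^-x$ and $d_n^+(x\#_m y)=d_n^+y$.

For $e\in E$, the tables $\eta e$ and $\langle e\rangle$ agree in degrees $\ge|e|$. For $n<|e|$, the two entries $(\eta e)_n^\pm$ are nonnegative, and they have disjoint supports by atomicity. The table equation then forces $(\eta e)_n^\pm=\partial^\pm(\eta e)_{n+1}^\pm$. Hence $\eta e=\langle e\rangle$.

In particular, all atoms lie in $\nu K$. So the basis is unital and $K$ is a strong Steiner complex. By the Proposition, $\eta$ is an isomorphism.

### (3)⇒(1)

We may assume $C=\nu K$. Let $E_n$ be the set of atoms of degree $n$. Then $C_n=\nu(K_{\le n})$, where the subcomplex $K_{\le n}$ of chains of degree at most $n$ is again a strong Steiner complex. Every basis element of degree $0$ has augmentation $1$, so $C_0=E_0$.

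Suppose inductively that $C_{n-1}$ is generated by its atoms. By the Lemma, the canonical map

$$
C_{n-1}[E_n]\longrightarrow C_n=\nu(K_{\le n})
$$

sends a generating set bijectively onto the atoms, preserving degrees. By the Proposition, it is an isomorphism. In particular $C_n$ is generated by its atoms, and the induction continues. So $E$ is a polygraphic generating set.

Finally, give $E$ the order of $B$. Let $p\le|b|$, and suppose that an atom $\langle a\rangle$ of degree $p$ occurs in an expression of $d_p^\pm\langle b\rangle$ as a composite of cells of $C_p$. Entries of degree $p$ are nonnegative, and they add in this composite by (B) and (2.2). Hence $a\in\operatorname{supp}\langle b\rangle_p^\pm$. If $p=|b|$, this means $a=b$. If $p<|b|$, then (3.1) gives $a<b$ for the sign $-$, and $a>b$ for the sign $+$. This is (2.1), so $E$ is strongly loop-free. ∎
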